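\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\vx}{\mathbf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

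\title[Symplectic and orthogonal fusion rules]{A Littlewood--Richardson rule for symplectic and orthogonal fusion rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinants in the affine bounded Littlewood identities of Huh, Kim, Krattenthaler and Okada are special coefficients in fusion rings of symplectic and orthogonal groups. We give a positive combinatorial rule for the structure constants of such rings, in arbitrary rank and level. A structure constant counts those Littlewood--Richardson paths for a group of about twice the rank which are fixed by an explicit involution. The rule covers all fusion coefficients of types $B$, $C$ and $D$ at roots of unity of odd order. It also covers all fusion coefficients of $B_r^{(1)}$ and $D_r^{(1)}$ that involve a spin weight. The same argument yields a level-restricted version of Littlewood's restriction rule from $\GL_{2r}$ to $\Sp_{2r}$, and with it a positive extension of the symplectic affine bounded Littlewood identities.
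\end{abstract}

\maketitle

\section{Introduction}

Cylindric Schur functions $s_{\la[m,k]'}(\vx)$ are generating functions for tableaux drawn on a cylinder \cite{GK,Postnikov}. They encode the fusion ring of $\GL_m$ at level $k$, a quotient of the representation ring with a basis indexed by the weights in an alcove (see \cite{Dobner}). Huh, Kim, Krattenthaler and Okada \cite{HKKO} discovered that certain sums of cylindric Schur functions are determinants. Let $\Par(m,k)$ be the set of partitions with at most $m$ parts and $\la_1-\la_m\le k$. With $K=2r+k$, put
\[
f_d=\sum_{i\in\Z}e_i(\vx)e_{i+d}(\vx),\qquad
F_d=\sum_{j\in\Z}f_{d+Kj},\qquad
\overline F_d=\sum_{j\in\Z}(-1)^jf_{d+Kj}.
\]
The mean of the two identities in \cite[Th.~3.3]{HKKO} is
\begin{equation}\label{eq:HKKO}
\sum_{\substack{\la\in\Par(2r,k)\\ \la_{2i-1}=\la_{2i}\ \text{for all } i}}s_{\la[2r,k]'}(\vx)
=\frac12\det_{1\le i,j\le r}(F_{i-j}-F_{i+j})+\frac12\det_{1\le i,j\le r}(\overline F_{i-j}-\overline F_{i+j}).
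\end{equation}
Hall--Littlewood relatives of such identities are studied in \cite{Warnaar,FGGK}.

The right-hand side of \eqref{eq:HKKO} belongs to a different group. It is the coefficient of the unit when $\prod_{i,j}(1+x_jz_i)(1+x_j/z_i)$ is expanded in a fusion ring of $\Sp_{2r}$. In the same way, the alcove walks of \cite{HKKO} describe products of the smallest representations in symplectic and orthogonal fusion rings. The general question behind these results asks for an analog of the Littlewood--Richardson rule: \emph{what do the structure constants $N_{\la\mu}^\nu$ of these rings count?}

These numbers are nonnegative, but the Kac--Walton formula for them is an alternating sum over an affine Weyl group. In type $A$ the two-step puzzles of Buch, Kresch, Purbhoo and Tamvakis \cite{BKPT} give a positive rule. In the other types, the positive rules known to us require small rank or level (see \cite{BCM}), or a weight of special shape. The obstacle is easy to describe. A fusion coefficient is the dimension of an intersection of kernels, one for each node of the \emph{affine} Dynkin diagram \cite{FF}. No basis is adapted to all of them: already for the adjoint representation of $\mathfrak{sl}_3$, they are three distinct lines in a plane.

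Our rule uses the crystal of a larger Lie algebra $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. Let $B(\La)$ be its set of Littelmann paths of shape $\La$. For $\pi\in B(\La)$, let $\pi^\dagger$ be obtained by reversing $\pi$ and then applying the raising operators $\tilde e_1,\dots,\tilde e_{n-1}$ as long as possible. We write $\cS_a(\La,\ka)$ for the set of paths with $\pi^\dagger=\pi$ and $\ep_n(\pi)\le a$ that end at $(\ka_1,\ka_2,\dots,-\ka_2,-\ka_1)$; see Definition~\ref{def:S}. The following theorem is our main result.

\begin{thm}[\sc Fusion rule: types $B$ and $C$ at odd roots of unity]\label{thm:BC}
Let $r,a\ge1$ and $p=2r+2a+1$, and let $\la,\mu,\nu$ be partitions with at most $r$ rows and at most $a$ columns. Let $\La$ be the dominant weight of $\mathfrak{sp}_{4r}$ for which the $2r$ numbers $\La_i+2r+1-i$ are, in some order,
\[
2(\la_i+r+1-i)\quad\text{and}\quad p-2(\mu_i+r+1-i),\qquad 1\le i\le r.
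\]
Put $\ka=(a-\nu_r,\dots,a-\nu_1)$ and $J\nu=(2a+1-\nu_1,\nu_2,\dots,\nu_r)$. Then the fusion coefficients at a primitive $p$-th root of unity satisfy
\begin{equation}\label{eq:main}
N_{\la\mu}^{\nu}(\Sp_{2r})+N_{\la\mu}^{J\nu}(\Sp_{2r})
=N_{\la'\mu'}^{\nu'}(\Spin_{2a+1})=|\cS_a(\La,\ka)|.
\end{equation}
The first summand on the left vanishes if $|\la|+|\mu|+|\nu|$ is odd, and the second vanishes if it is even.
\end{thm}

Standard symmetries reduce every fusion coefficient of these two rings to \eqref{eq:main}. Theorem~\ref{thm:BD} gives a rule of the same form for the affine Lie algebras $B_r^{(1)}$ and $D_r^{(1)}$, at every level, when a spin weight is involved. In type $D$ at odd roots of unity, this again determines all coefficients. Thus we obtain a positive rule for every symplectic and orthogonal fusion ring at a root of unity of odd order. For prime $p$, it gives the multiplicities of the direct summands from the fundamental alcove in a tensor product of two simple modules from that alcove, in characteristic $p$. Theorem~\ref{thm:res} extends \eqref{eq:HKKO} from the coefficient of the unit to the coefficient of an arbitrary weight. The rule does not reach $C_r^{(1)}$, nor most triples of tensor weights of $B_r^{(1)}$ and $D_r^{(1)}$; see Section~\ref{sec:open}.

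The proof has two ideas. First, a space of conformal blocks with one weight supported on the nodes $0$ and $n$ does have an adapted basis, and the flip of the affine diagram permutes this basis. Second, the trace of the flip is a \emph{general} fusion coefficient of half the rank, because a character evaluated on the flip factors into two characters.

Several ingredients have precedents. Merging two weights into one is the $2$-quotient construction behind the domino rule of Carr\'e and Leclerc \cite{CL} for ordinary Littlewood--Richardson coefficients. Domino tableaux are related to the Sch\"utzenberger involution in \cite{BK}. Counting fixed points on a canonical basis by a trace is due to Stembridge \cite{Stembridge}. Traces of diagram automorphisms on characters and conformal blocks appear in \cite{FSS,FS,Hong}. The character factorizations are of the kind found by Littlewood in type $A$, and in \cite{Lecouvey,AK} for the other classical types. The first equality in \eqref{eq:main} is a known level-rank duality \cite{Rowell}.

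Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:rules} the remaining main results. Section~\ref{sec:aux} collects the theorems that we quote. We prove a general fixed point formula in Section~\ref{sec:fixed} and the factorizations in Section~\ref{sec:fact}. The two are combined in Section~\ref{sec:proofs}.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Characters and fusion coefficients}

Let $z=(z_1,\dots,z_r)$, and let $[z^y]$ denote the coefficient of $z^y=z_1^{y_1}\cdots z_r^{y_r}$. We write $|y|=\sum_i y_i$ and $\bar y=(y_1,\dots,y_{r-1},-y_r)$. Let $W$ be the group of signed permutations, $W^+$ its subgroup with an even number of sign changes, and $Q=\{q\in\Z^r:|q|\text{ even}\}$. Put
\[
A_y=\sum_{w\in W}\det(w)z^{wy}=\det(z_j^{y_i}-z_j^{-y_i}),\qquad
D_y=\sum_{w\in W^+}\det(w)z^{wy},
\]
so that $A_y=D_y-D_{\bar y}$. With
\[
\rho^B=(r-\tfrac12,\dots,\tfrac12),\qquad \rho^C=(r,\dots,1),\qquad \rho^D=(r-1,\dots,0),
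\]
the irreducible characters are $\chi_\la=A_{\la+\rho}/A_\rho$ in types $B$ and $C$, and $\chi_\la=D_{\la+\rho}/D_\rho$ in type $D$. We write $\mult_\la(y)=[z^y]\chi_\la$. A weight is a \emph{tensor weight} if its coordinates are integers, and a \emph{spin weight} if they lie in $\Z+\frac12$.

We consider four families of rings, where $p$ is odd and $K$ is arbitrary. Each has a basis indexed by the dominant weights $\la$ for which $u=\la+\rho$ lies in the given alcove (with $u_2=0$ if $r=1$).
\[
\begin{array}{c|c|c|c}
\text{ring}&\rho&\text{affine Weyl group }\Gamma&\text{alcove}\\\hline
\mathsf B_r(p)&\rho^B&W\ltimes p\Z^r&2u_1<p\\
\mathsf C_r(p)&\rho^C&W\ltimes pQ&u_1+u_2<p\\
\widehat{\mathsf B}_r(K)&\rho^B&W\ltimes KQ&u_1+u_2<K\\
\mathsf D_r(K)&\rho^D&W^+\ltimes KQ&u_1+u_2<K
\end{array}
\]
The \emph{fusion coefficients} are
\begin{equation}\label{eq:KW}
N_{\la\mu}^\nu=\sum_{\gamma\in\Gamma}\det(\gamma)\,\mult_\la\big(\nu+\rho-\gamma(\mu+\rho)\big),
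\end{equation}
where $\det(\gamma)$ refers to the linear part. Equivalently, $N_{\la\mu}^\nu$ is the sum of the coefficients of $z^{\nu+\rho+q}$, over all translations $q\in\Gamma$, in $\chi_\la A_{\mu+\rho}$ (in $\chi_\la D_{\mu+\rho}$ for type $D$).

The rings $\mathsf B_r(p)$, $\mathsf C_r(p)$ and $\mathsf D_r(p)$ are the fusion rings of quantum groups at a primitive $p$-th root of unity. For prime $p$ they are also those of $\Spin_{2r+1}$, $\Sp_{2r}$ and $\Spin_{2r}$ in characteristic $p$ \cite{AP,GM}. The rings $\widehat{\mathsf B}_r(K)$ and $\mathsf D_r(K)$ are the fusion rings of $B_r^{(1)}$ and $D_r^{(1)}$ at levels $K-2r+1$ and $K-2r+2$ \cite[Ch.~4]{Kumar}. In particular,
\begin{equation}\label{eq:sym}
N_{\la\mu}^\nu=N_{\mu\la}^\nu=N_{\la\nu^*}^{\mu^*}\ge0,
\end{equation}
where $*$ denotes the dual weight. By \eqref{eq:KW}, $N_{\la\mu}^\nu=0$ unless $\la+\mu-\nu$ lies in the root lattice. This lattice is $\Z^r$ in type $B$, and $Q$ in types $C$ and $D$.

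Suppose that an affine map $J$ has its linear part in the finite Weyl group, normalizes $\Gamma$, and preserves the alcove. Define $J\la$ by $J\la+\rho=J(\la+\rho)$. Substituting $J\gamma J^{-1}$ for $\gamma$ in \eqref{eq:KW} gives
\begin{equation}\label{eq:J}
N_{\la,J\mu}^{J\nu}=N_{\la\mu}^\nu.
\end{equation}
We use the following maps, with $K=p$ in the first two rings:
\begin{align*}
Ju&=(K-u_1,u_2,\dots,u_r)&&\text{for $\mathsf C_r(p)$ and $\widehat{\mathsf B}_r(K)$},\\
Ju&=(K-u_1,u_2,\dots,u_{r-1},-u_r)&&\text{for $\mathsf D_r(K)$},\\
J'u&=(\tfrac K2-u_r,\dots,\tfrac K2-u_1)&&\text{for $\mathsf B_r(p)$ and $\mathsf D_r(K)$}.
\end{align*}
For $\mathsf D_r(K)$ with $r$ odd, the sign of the last coordinate of $J'u$ is to be changed. If $K$ is odd, then $J'$ exchanges tensor and spin weights.

\subsection{Self-dual paths}\label{sec:paths}

From now on, $\fg$ and its dominant weight $\La$ are as in one of three cases:
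\begin{enumerate}
\item[(C)] $\fg=\mathfrak{sp}_{2n}$ with $n=2r\ge2$;
\item[(D)] $\fg=\mathfrak{so}_{2n}$ with $n=2r\ge4$;
\item[(B)] $\fg=\mathfrak{so}_{2n}$ with $n=2r+1\ge5$, and $\La_n=0$.
\end{enumerate}
The simple roots are numbered so that the nodes $1,\dots,n-1$ give $\mathfrak{gl}_n$. For $\mathfrak{sp}_{2n}$, we put $\tilde\rho=(n,\dots,1)$ and $\omega_n=(1,\dots,1)$, and the \emph{level} of $\La$ is $\La_1$. For $\mathfrak{so}_{2n}$, we put $\tilde\rho=(n-1,\dots,0)$ and $\omega_n=(\frac12,\dots,\frac12)$, and the level is $\La_1+\La_2$.

Let $B(\La)$ be the crystal of the irreducible module $V=V(\La)$, realized by Lakshmibai--Seshadri paths $\pi$ \cite{Littelmann}. The weight of $\pi$ is $\pi(1)$, and $\ep_i(\pi)=-\min_t\langle\pi(t),\alpha_i^\vee\rangle$. The reversed path is $\pi^*(t)=\pi(1-t)-\pi(1)$. In all three cases $V$ is self-dual, so $\pi\mapsto\pi^*$ is a bijection of $B(\La)$. It is the only bijection that interchanges $\tilde e_i$ and $\tilde f_i$ for all $i$. Hence any other model of the crystal, such as Kashiwara--Nakashima tableaux, may be used instead.

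For $\ka=(\ka_1,\dots,\ka_r)$ let $\hat\ka=(\ka_1,\dots,\ka_r,-\ka_r,\dots,-\ka_1)$, with a zero inserted in the middle in case (B).

\begin{defn}\label{def:S}
For $\pi\in B(\La)$, let $\pi^\dagger$ be the highest element in the connected component of $\pi^*$ under the operators $\tilde e_i,\tilde f_i$ with $i<n$. We define
\[
\cS_a(\La,\ka)=\{\pi\in B(\La):\ \pi(1)=\hat\ka,\ \ \pi^\dagger=\pi,\ \ \ep_n(\pi)\le a\}.
\]
\end{defn}

A path with $\pi^\dagger=\pi$ has $\ep_i(\pi)=0$ for $i<n$. So $\cS_a(\La,\ka)$ consists of Littlewood--Richardson paths for the ordinary tensor product $V(a\omega_n)\otimes V(\La)$.

\section{The fusion rules}\label{sec:rules}

We begin with two small instances of Theorem~\ref{thm:BC}.

\begin{example}
(1) Let $r=1$, $a=2$, $\la=(2)$ and $\mu=\emptyset$. Then $\La=(4,4)$. For each $\ka\in\{0,2,4\}$ there is exactly one path with $\ep_1=0$ and weight $(\ka,-\ka)$, and it is therefore fixed by $\dagger$. The values of $\ep_2$ are $2,3,4$. The bound $\ep_2\le2$ keeps only $\ka=0$, that is, $\nu=(2)$. This is correct, since $\mu$ is the unit.

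(2) Let $r=2$, $a=1$ and $\la=\mu=(1)$. Then $\La=(2,2,0,0)$, and $\cS_1(\La,\ka)$ has one element for each of $\ka=(1,1),(1,0),(0,0)$. These give the constituents $\emptyset$, $J(1)=(2)$ and $(1,1)$ of the square of the vector representation of $\Sp_4$.
\end{example}

The next theorem holds for both parities of $K$.

\begin{thm}[\sc Fusion rule: types $B^{(1)}$ and $D^{(1)}$]\label{thm:BD}
Let $a\ge0$. Consider $\widehat{\mathsf B}_r(K)$ with $r\ge2$, or $\mathsf D_r(K)$ with $r\ge3$, at level $a+1$. Let $\la$ be a tensor weight and $\mu,\nu$ spin weights in the alcove, and suppose that the first coordinates of $\la+\rho$ and $\mu+\rho$ are at most $K/2$. Put $\ka=(\nu_1-\frac12,\dots,\nu_{r-1}-\frac12,|\nu_r|-\frac12)$.
\begin{enumerate}
\item In type $B$, let $\La$ be the dominant weight of $\mathfrak{so}_{4r+2}$ for which $\La+\tilde\rho$ is a rearrangement of $(2(\la+\rho),2(\mu+\rho),0)$. Then
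\[
N_{\la\mu}^\nu=|\cS_a(\La,\ka)|.
\]
\item In type $D$, let $\La$ be the dominant weight of $\mathfrak{so}_{4r}$ for which $\La+\tilde\rho$ lies in the Weyl group orbit of $(2(\la+\rho),-2(\mu+\rho))$. If $\la+\mu-\nu\in Q$, then
\[
N_{\la\mu}^\nu=|\cS_a(\La,\ka)|.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:all}
Consider a fusion coefficient of $\mathsf B_r(p)$, $\mathsf C_r(p)$ or $\mathsf D_r(p)$ with $p$ odd, or a fusion coefficient of $\widehat{\mathsf B}_r(K)$ or $\mathsf D_r(K)$ that involves a spin weight, with the parameters in the ranges of Theorems~\ref{thm:BC} and~\ref{thm:BD}. If $\la+\mu-\nu$ lies in the root lattice, then the coefficient is the cardinality of an explicit set $\cS_a(\La,\ka)$. Otherwise it is zero.
\end{cor}

\begin{proof}
Let $p=2r+2a+1$. Every basis element of $\mathsf C_r(p)$ is $\la$ or $J\la$, and every basis element of $\mathsf B_a(p)$ is $\la'$ or $J'\la'$, for a partition $\la$ with at most $r$ rows and $a$ columns. So \eqref{eq:sym} and \eqref{eq:J} reduce these rings to Theorem~\ref{thm:BC}.

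In the other rings, the lattice condition forces the number of spin weights to be $0$ or $2$. If it is $0$ and the ring is $\mathsf D_r(p)$, apply $J'$ to $\mu$ and $\nu$ to make it $2$. By \eqref{eq:sym} we may then assume that $\la$ is the tensor weight. Applying $J$ to $\la$ and $\nu$, or to $\mu$ and $\nu$, where necessary, we reach the hypothesis of Theorem~\ref{thm:BD}.
\end{proof}

Our last result concerns restriction from $\GL_{2r}$ to $\Sp_{2r}$. Let $K=2r+k$ and $\la\in\Par(2r,k)$, and let $\alpha$ be a partition with at most $r$ parts and $\alpha_1+\alpha_2\le k$. Define
\begin{equation}\label{eq:b}
b_{\la\alpha}=\sum_{q\in KQ}[z^{\alpha+\rho^C+q}]\,s_\la(z,z^{-1})A_{\rho^C}.
\end{equation}
For large $k$ this is the branching multiplicity in Littlewood's restriction rule. For odd $K$ it is the coefficient of $\alpha$ in the image of $s_\la$ in $\mathsf C_r(K)$.

\begin{thm}[\sc An affine Littlewood restriction rule]\label{thm:res}
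Let $r\ge2$ and $k\ge1$. Choose $c\in\Z+\frac14$ such that all the numbers $g_i=\la_i-i+c$, $1\le i\le 2r$, satisfy $|g_i|<K/2$. Let $\La$ be the dominant weight of $\mathfrak{so}_{4r}$ for which $\La+\tilde\rho$ lies in the Weyl group orbit of $2g$, and put $\ka=(\alpha_1+\frac12,\dots,\alpha_r+\frac12)$. Then
\begin{equation}\label{eq:res}
b_{\la\alpha}=|\cS_{k+1}(\La,\ka)|.
\end{equation}
Moreover, with $y_i=\alpha_{r+1-i}+i$,
\begin{equation}\label{eq:skew}
\sum_{\la\in\Par(2r,k)}b_{\la\alpha}\,s_{\la[2r,k]'}(\vx)
=\frac12\det_{1\le i,j\le r}(F_{y_i-j}-F_{y_i+j})+\frac12\det_{1\le i,j\le r}(\overline F_{y_i-j}-\overline F_{y_i+j}).
\end{equation}
\end{thm}

A suitable $c$ exists because $g_1-g_{2r}\le K-1$. For $\alpha=\emptyset$, the right-hand side of \eqref{eq:skew} is that of \eqref{eq:HKKO}.

\section{Canonical bases and Lie algebra homology}\label{sec:aux}

This section states the results from the literature on which the proof rests. Let $X_i,Y_i$, $1\le i\le n$, be Chevalley generators of $\fg$, with the $X_i$ raising. We write $V[\beta]$ for a weight space.

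\begin{thm}[{\cite[\S5]{Kashiwara}, \cite[Prop.~21.1.2]{Lusztig}}]\label{thm:basis}
The dual canonical basis $\{G(\pi):\pi\in B(\La)\}$ of $V$ has the following properties.
\begin{enumerate}
\item The kernel of $X_i^{k+1}$ is spanned by the $G(\pi)$ with $\ep_i(\pi)\le k$. If $\ep_i(\pi)=k$, then $X_i^kG(\pi)/k!=G(\tilde e_i^k\pi)$.
\item If $V$ is self-dual, the linear map $S:G(\pi)\mapsto G(\pi^*)$ satisfies $SX_i=Y_iS$ and $SY_i=X_iS$.
\end{enumerate}
\end{thm}

Let $\fn$ be the subalgebra of $\fg$ generated by $Y_1,\dots,Y_n$, and let $Y_0$ be a root vector for the highest root. Put $\mathfrak m=t^{-1}\fg[t^{-1}]$. Then $\hat\fn=\fn\oplus\mathfrak m$ is the negative nilpotent subalgebra of the affine Lie algebra $\hat\fg$, with generators $Y_0t^{-1},Y_1,\dots,Y_n$. It acts on $V$ by setting $t=1$. Let $\cH$ be an irreducible integrable $\hat\fg$-module of level $\ell$ and highest weight $\varpi$.

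\begin{thm}[{\cite[Th.~0]{Teleman}; see also \cite[\S4.2]{Kumar}}]\label{thm:Tel}
If $\La$ has level at most $\ell$ and $j\ge1$, then the $\fg$-module $H_j(\mathfrak m,\cH\otimes V)$ has no irreducible constituent of level at most $\ell$.
\end{thm}

Let $\widehat W$ be the Weyl group of $\hat\fg$. For $w\in\widehat W$, let $\Phi_w$ be the set of positive roots that $w^{-1}$ makes negative.

\begin{thm}[{\cite{GL}}]\label{thm:GL}
The space $H_j(\hat\fn,\cH)$ is a direct sum of lines, one for each $w\in\widehat W$ of length $j$. The line of $w$ is spanned by the class of $\big(\bigwedge_{\beta\in\Phi_w}Y_\beta\big)\otimes v_{w\varpi}$, where $Y_\beta$ has weight $-\beta$ and $v_{w\varpi}\in\cH$ is an extremal vector. Its weight is $w\cdot\varpi$, for the $\rho$-shifted action of $\widehat W$.
\end{thm}

We also use a standard fact on Coxeter groups \cite[Appendix]{LusztigH}. Let $\sigma$ be a diagram automorphism whose orbits $I$ on the nodes generate finite groups, with longest elements $w_I$. Then each $\sigma$-fixed element of $\widehat W$ is a product of elements $w_I$ in which the lengths add.

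\section{A fixed point formula}\label{sec:fixed}

\subsection{The flip}

Let $v_{\pm1},\dots,v_{\pm n}$ be a basis of the vector representation. The invariant form, skew or symmetric, is given by $(v_i,v_{-i})=(-1)^i$ for $i>0$. We take the following generators, each of which kills the basis vectors not listed:
\begin{align*}
&Y_i:\ v_i\mapsto v_{i+1},\ v_{-i-1}\mapsto v_{-i}&&(1\le i<n),\\
&Y_n:\ v_n\mapsto v_{-n},\qquad Y_0:\ v_{-1}\mapsto v_1&&(\mathfrak{sp}_{2n}),\\
&Y_n:\ v_{n-1}\mapsto v_{-n},\ v_n\mapsto v_{-n+1},\qquad Y_0:\ v_{-2}\mapsto v_1,\ v_{-1}\mapsto v_2&&(\mathfrak{so}_{2n}).
\end{align*}
For $0\le i\le n$, let $X_i$ be the transpose of $Y_i$.

Let $R$ be the involution that exchanges $v_i$ and $v_{-(n+1-i)}$ for $1\le i\le n$. By inspection,
\begin{equation}\label{eq:flip}
RY_iR=Y_{n-i},\qquad RX_iR=X_{n-i}\qquad(0\le i\le n).
\end{equation}
The map $R$ preserves the form in cases (C) and (B), and negates it in case (D). Accordingly, we let $R_V$ be the operator on $V$ given by
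\begin{enumerate}
\item[(C)] the element $R$ of $\Sp_{2n}$;
\item[(D)] a lift to $\Spin_{2n}$ of the element $\ii R$ of $\mathrm{SO}_{2n}$, where $\ii=\sqrt{-1}$;
\item[(B)] the element $R$ of $\mathrm O_{2n}$, of determinant $-1$, in an extension of $V$ to $\mathrm O_{2n}$.
\end{enumerate}
The operator $R_V$ has finite order and satisfies the analog of \eqref{eq:flip}. It sends the weight $(\beta_1,\dots,\beta_n)$ to $(-\beta_n,\dots,-\beta_1)$, so the fixed weights are those of the form $\hat\ka$. We define
\[
T_\La(z)=\sum_\ka\tr\big(R_V\mid V[\hat\ka]\big)\,z^\ka .
\]
Equivalently, $T_\La(z)=\tr(R_V\,\mathbf t)$ for a torus element $\mathbf t=(t_1,\dots,t_n)$ with $z_j=t_j/t_{n+1-j}$.

Put $y^0=\rho^B$ in cases (C) and (D), and $y^0=\rho^C$ in case (B). Let
\[
M_a=(2a+n+1)\Z^r\ \text{ in case (C)},\qquad M_a=(a+n-1)Q\ \text{ in cases (B) and (D)}.
\]

\begin{prop}\label{prop:fixed}
Let $\La$ have level at most $2a$. Let $\ka_1\ge\dots\ge\ka_r\ge0$ be such that $\hat\ka$ is a weight of the lattice of $\fg$. Suppose that $\ka_1\le a$ in case \textup{(C)}, and $\ka_1+\ka_2\le a$ otherwise. Then
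\begin{equation}\label{eq:fixed}
\sum_{q\in M_a}[z^{\ka+y^0+q}]\,T_\La A_{y^0}=\eta\,|\cS_a(\La,\ka)|,
\end{equation}
where $\eta$ is a root of unity that does not depend on $a$.
\end{prop}

The proof consists in computing the trace of $R_V$ in two ways on the space
\[
Z=\{v\in V[\hat\ka]:\ X_iv=0\text{ for }1\le i<n,\ \ X_0^{a+1}v=X_n^{a+1}v=0\}.
\]
This space is stable under $R_V$ by \eqref{eq:flip}.

\subsection{The trace as a number of fixed points}

\begin{lem}\label{lem:count}
We have $\tr(R_V\mid Z)=\eta\,|\cS_a(\La,\ka)|$, with $\eta$ as in Proposition~\ref{prop:fixed}.
\end{lem}

\begin{proof}
Let $V^+$ be the subspace of $V[\hat\ka]$ killed by $X_1,\dots,X_{n-1}$. By Theorem~\ref{thm:basis}(1), it has the basis $\{G(\pi):\pi\in P\}$, where $P$ is the set of paths of weight $\hat\ka$ with $\ep_i(\pi)=0$ for all $i<n$. We claim that there is a constant $\eta$ with
\begin{equation}\label{eq:perm}
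R_VG(\pi)=\eta\,G(\pi^\dagger)\qquad\text{for all }\pi\in P.
\end{equation}

Let $\dot w$ be the standard lift of the longest element of the Weyl group of $\mathfrak{gl}_n$. For $\pi\in P$, the vector $SG(\pi)=G(\pi^*)$ is a lowest weight vector for $\mathfrak{gl}_n$. On such a vector, $\dot w$ acts as a product of maximal divided powers of the $X_i$ along a reduced word, times a sign that depends only on the weight. The result is a highest weight vector for $\mathfrak{gl}_n$. By Theorem~\ref{thm:basis}(1), we get $\dot wSG(\pi)=\pm G(\pi^\dagger)$, with a sign independent of $\pi\in P$.

Conjugation by $\dot wS$ and conjugation by $R_V$ induce automorphisms of $\fg$ that agree on the Cartan subalgebra. They therefore differ by conjugation with a torus element. By Schur's lemma, $R_V$ is a scalar multiple of $\dot wS$ on each weight space. This proves \eqref{eq:perm}. In particular $\dagger$ permutes $P$, and $\eta$ is a root of unity because $R_V$ has finite order. (If $P$ is empty, take $\eta=1$.)

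By \eqref{eq:flip}, $X_0^{a+1}v=0$ if and only if $X_n^{a+1}R_Vv=0$. Hence \eqref{eq:perm} and Theorem~\ref{thm:basis}(1) show that $Z$ has the basis
\[
\{G(\pi):\ \pi\in P,\ \ep_n(\pi)\le a,\ \ep_n(\pi^\dagger)\le a\}.
\]
On this basis $R_V$ acts as $\eta$ times a permutation, whose fixed points form $\cS_a(\La,\ka)$.
\end{proof}

\subsection{The trace as an alternating sum}

Let $\cH$ be the integrable module of level $2a$ whose highest weight $\varpi$ has Dynkin labels $\varpi_0=\varpi_n=a$, and $\varpi_i=0$ otherwise. The finite part of $\varpi$ is $a\omega_n$. The diagram automorphism $\sigma:i\mapsto n-i$ acts on $\hat\fg$, and it acts on $\cH$ fixing the highest weight vector. By \eqref{eq:flip}, the operator $\tau=\sigma\otimes R_V$ acts on $H_*(\hat\fn,\cH\otimes V)$. This homology is graded by the weights of $\fg$, and $\tau$ preserves the component of weight $\Xi=a\omega_n+\hat\ka$.

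\begin{lem}\label{lem:hom}
We have $H_j(\hat\fn,\cH\otimes V)[\Xi]=0$ for $j\ge1$. There is an isomorphism $H_0(\hat\fn,\cH\otimes V)[\Xi]\cong Z$ that carries $\tau$ to $R_V$.
\end{lem}

\begin{proof}
The hypotheses on $\ka$ say that $\Xi$ is dominant and of level at most $2a$. The $\fg$-module $H_j(\mathfrak m,\cH\otimes V)$ is a direct sum of finite-dimensional irreducibles. By Kostant's theorem, the only dominant weight in the $\fn$-homology of an irreducible module is its highest weight, which occurs in degree $0$. The Hochschild--Serre spectral sequence thus identifies $H_j(\hat\fn,\cH\otimes V)[\Xi]$ with the multiplicity space of $V(\Xi)$ in $H_j(\mathfrak m,\cH\otimes V)$. For $j\ge1$ this is zero by Theorem~\ref{thm:Tel}.

As an $\hat\fn$-module, $\cH$ is generated by its highest weight vector, subject only to the relations that the $(\varpi_i+1)$-st power of the $i$-th generator kills it. Hence
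\[
H_0(\hat\fn,\cH\otimes V)[\Xi]=\Big(V\Big/\sum_{i=0}^nY_i^{\varpi_i+1}V\Big)[\hat\ka],
\]
and $\tau$ acts on this quotient as $R_V$. The module $V$ has a positive definite Hermitian form for which $X_i$ is adjoint to $Y_i$. So $Z$ is the orthogonal complement in $V[\hat\ka]$ of the subspace that is factored out. It maps isomorphically onto the quotient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
The $U(\hat\fn)$-module $\cH$ is graded, so it has a minimal free resolution, with terms $U(\hat\fn)\otimes H_j(\hat\fn,\cH)$. By averaging, we may choose it $\sigma$-equivariant. Tensor it with $V$ and take coinvariants. This gives a complex with terms $H_j(\hat\fn,\cH)\otimes V$ that computes $H_*(\hat\fn,\cH\otimes V)$, compatibly with $\tau$ and with the weights of $\fg$.

By Theorem~\ref{thm:GL}, the part of weight $\Xi$ of this complex is $\bigoplus_{w}V[\Xi-w\cdot\varpi]$, where we take the finite part of $w\cdot\varpi$. It has finite total dimension. The operator $\tau$ maps the summand of $w$ to that of $\sigma(w)$. By Lemma~\ref{lem:hom} and the Hopf trace formula,
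\begin{equation}\label{eq:Hopf}
\tr(R_V\mid Z)=\sum_{w=\sigma(w)}(-1)^{|\Phi_w|}\,\theta(w)\,\tr\big(R_V\mid V[\Xi-w\cdot\varpi]\big),
\end{equation}
where $\theta(w)$ is the scalar by which $\sigma$ acts on the line of $w$.

To find the signs, write $w=w_{I_1}\cdots w_{I_m}$ with lengths adding. The standard lifts of the $w_I$ commute with $\sigma$. Therefore $\sigma$ fixes $v_{w\varpi}$. Moreover, $\Phi_w$ is the disjoint union of the sets $w_{I_1}\cdots w_{I_{i-1}}\Phi_{w_{I_i}}$. On the corresponding blocks of root vectors, $\sigma$ acts as it does on the subalgebra $\hat\fn_{I_i}$ generated by the nodes of $I_i$. An orbit $I$ consists of one node, two orthogonal nodes, or two nodes forming $A_2$. The dimension of $\hat\fn_I$ is then $1$, $2$ or $3$, and the determinant of $\sigma$ on it is $1$, $-1$ or $1$, respectively. Each block thus contributes $-1$, and
\[
(-1)^{|\Phi_w|}\theta(w)=(-1)^m.
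\]

It remains to identify the action of the $\sigma$-fixed elements. Put $d=(2a+n+1)/2$ in case (C), and $d=(a+n-1)/2$ otherwise. Then
\[
a\omega_n+\tilde\rho=(d,\dots,d)+\widehat{y^0}.
\]
On shifted weights $u$, the generator $s_0$ is the reflection in $u_1=2d$ for $\mathfrak{sp}_{2n}$, and in $u_1+u_2=4d$ for $\mathfrak{so}_{2n}$. Each $w_I$ preserves the space of points $(d,\dots,d)+\hat y$ and acts on $y$ as a reflection:
\begin{itemize}
\item the orbit $\{i,n-i\}$ with $1\le i<r$ exchanges $y_i$ and $y_{i+1}$;
\item the middle orbit, $\{r\}$ or $\{r,r+1\}$, changes the sign of $y_r$;
\item the orbit $\{0,n\}$ reflects in $y_1=d$ in case (C), and in $y_1+y_2=2d$ otherwise.
\end{itemize}
These reflections generate $W\ltimes M_a$. The $\sigma$-fixed subgroup maps isomorphically onto this group, since $a\omega_n+\tilde\rho$ has trivial stabilizer. If $w$ maps to $\gamma$, then $(-1)^m=\det(\gamma)$, and $\Xi-w\cdot\varpi=\hat y$ for $y=\ka+y^0-\gamma y^0$. So \eqref{eq:Hopf} becomes
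\[
\tr(R_V\mid Z)=\sum_{\gamma\in W\ltimes M_a}\det(\gamma)\,[z^{\ka+y^0-\gamma y^0}]\,T_\La
=\sum_{q\in M_a}[z^{\ka+y^0+q}]\,T_\La A_{y^0}.
\]
Comparison with Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Factorization of characters}\label{sec:fact}

We now evaluate $T_\La$. We write $F\doteq G$ if $F$ equals $G$ times a constant root of unity.

\begin{lem}\label{lem:fact}
Let $u\in\Z^r$ and $m\in(\Z+\frac12)^r$.
\begin{enumerate}
\item In case \textup{(C)}, if $\La+\tilde\rho$ is a rearrangement of $(2u,2m)$, then
\[
T_\La A_{y^0}\doteq A_uA_m/A_{\rho^C}.
\]
\item In case \textup{(B)}, if $\La+\tilde\rho$ is a rearrangement of $(2u,2m,0)$, then
\[
T_\La A_{y^0}\doteq A_uA_m/A_{\rho^B}.
\]
\item In case \textup{(D)}, if $\La+\tilde\rho$ lies in the Weyl group orbit of $(2u,-2m)$, then
\[
T_\La A_{y^0}\doteq(D_uD_m-D_{\bar u}D_{\bar m})/D_{\rho^D}.
\]
\item In case \textup{(D)}, if $\La+\tilde\rho$ lies in the Weyl group orbit of $2g$, where $g_i=\la_i-i+c$ with $c\in\Z+\frac14$, then
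\[
T_\La A_{y^0}\doteq s_\la(z,z^{-1})A_{\rho^C}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $1\le j\le r$ put $j'=n+1-j$. The map $R\,\mathbf t$ preserves the plane $\Pi_j$ spanned by $v_j$ and $v_{-j'}$, where it has eigenvalues $\pm z_j^{1/2}$. On the plane spanned by $v_{j'}$ and $v_{-j}$ it has eigenvalues $\pm z_j^{-1/2}$. In case (B) there are two further eigenvalues, $1$ and $-1$.

(1) and (2). Let $\zeta_j=z_j^{1/2}$, and let $l$ consist of the first $2r$ entries of $\La+\tilde\rho$. Weyl's character formula for $\Sp_{4r}$, respectively for the non-identity component of $\mathrm O_{4r+2}$ (see \cite[Ch.~VII]{Weyl}), gives
\[
T_\La=\pm A_l(\zeta,-\zeta)/A_{(2r,\dots,1)}(\zeta,-\zeta),
\]
with determinants of size $2r$. The columns of $\zeta_j$ and $-\zeta_j$ agree in rows with even $l_i$ and are opposite in rows with odd $l_i$. Taking their sums and differences, we obtain $A_l(\zeta,-\zeta)=\pm2^rA_uA_m$. In the same way, the denominator is $\pm2^rA_{\rho^C}A_{\rho^B}$. Both claims follow.

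(3). Now let $\zeta_j=\ii z_j^{1/2}$. The element $\ii R\,\mathbf t$ has eigenvalues $(\zeta,-\zeta)$ on the maximal isotropic subspace $\bigoplus_j\Pi_j$. This subspace meets the span of $v_1,\dots,v_n$ in dimension $r$. So the two subspaces lie in the same $\mathrm{SO}_{2n}$-orbit exactly when $r$ is even. Consequently
\begin{equation}\label{eq:TD}
T_\La=\pm D_l(\zeta,-\zeta)/D_{\tilde\rho}(\zeta,-\zeta),
\end{equation}
where $l$ is $\La+\tilde\rho$ with $r$ entries negated. Up to sign we may take $l=(2u,2m)$.

The alternant $D_l$ is the sum of the determinants $\det(x_j^{\epsilon_il_i})$ over all sign vectors $\epsilon$ with product $1$. Apply the same column operations to each of them. The signs belonging to $u$ and to $m$ have equal products, so
\[
D_l(\zeta,-\zeta)=\pm2^r(D_uD_m+D_{\bar u}D_{\bar m})(\zeta^2).
\]
Passing from the variables $\zeta^2=-z$ to $z$ multiplies $D_u$ and $D_{\bar u}$ by $(-1)^{|u|}$. It multiplies $D_m$ by $\ii^{2|m|}$, and $D_{\bar m}$ by $-\ii^{2|m|}$. Hence
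\[
D_l(\zeta,-\zeta)\doteq2^r(D_uD_m-D_{\bar u}D_{\bar m}).
\]
The case $u=\bar u=\rho^D$, $m=\rho^B$ gives
\begin{equation}\label{eq:den}
D_{\tilde\rho}(\zeta,-\zeta)\doteq2^rD_{\rho^D}A_{\rho^B},
\end{equation}
and (3) follows.

(4). Formula \eqref{eq:TD} still holds, with $-\zeta_j$ read as $e^{\pi\ii}\zeta_j$. The numerator is a sum of determinants with exponents $\pm2g_i$, where the number of minus signs is congruent to $r$ modulo $2$. Since $2g_i\equiv\frac12\pmod 2$, the second half of a row is $\ii$ times its first half for the exponent $2g_i$, and $-\ii$ times its first half for $-2g_i$.

One column operation, the same for all terms and contributing a factor $2^r$ up to a root of unity, turns these rows into $(\zeta_j^{2g_i}\mid0)$ and $(0\mid\zeta_j^{-2g_i})$. Only terms with exactly $r$ minus signs are nonzero. By linearity in the rows,
\[
D_l(\zeta,-\zeta)\doteq2^r\det\big(\zeta_j^{2g_i}\mid\zeta_j^{-2g_i}\big).
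\]
This determinant is $s_\la(\zeta^2,\zeta^{-2})$ times the Vandermonde determinant of the $2r$ variables $\zeta_j^{\pm2}$. The latter is $\pm(A_{\rho^C}D_{\rho^D})(\zeta^2)$. Passing from $\zeta^2$ to $z$ only changes signs here. Division by \eqref{eq:den} gives (4).
\end{proof}

\section{Proofs of the fusion rules}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:BC}}

We are in case (C), with $M_a=p\Z^r$. Write $\rho=\rho^C$ and $\iota(y)=(\frac p2-y_r,\dots,\frac p2-y_1)$. The entries of $\La+\tilde\rho$ are those of $2(\la+\rho)$ and $2\iota(\mu+\rho)$, and $\ka+y^0=\iota(\nu+\rho)$. These entries are less than $p$, so $\La_1\le2a$.

By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:fact}(1), $|\cS_a(\La,\ka)|$ is the absolute value of
\[
\sum_{\gamma\in W\ltimes p\Z^r}\det(\gamma)\,\mult_\la\big(\iota(\nu+\rho)-\gamma\,\iota(\mu+\rho)\big).
\]
The map $\iota$ normalizes $W\ltimes p\Z^r$, and its linear part lies in $W$. So the sum equals
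\[
L_{\la\mu}^\nu:=\sum_{\gamma\in W\ltimes p\Z^r}\det(\gamma)\,\mult_\la\big(\nu+\rho-\gamma(\mu+\rho)\big).
\]
The subgroup $W\ltimes pQ$ has index $2$, and the other coset contains the reflection $J$. By \eqref{eq:KW},
\[
L_{\la\mu}^\nu=N_{\la\mu}^\nu-N_{\la\mu}^{J\nu}.
\]
Since $|J\nu|-|\nu|$ is odd, the root lattice condition gives the vanishing statement of the theorem. Therefore
\begin{equation}\label{eq:L}
|\cS_a(\La,\ka)|=N_{\la\mu}^\nu+N_{\la\mu}^{J\nu}=(-1)^{|\la|+|\mu|+|\nu|}L_{\la\mu}^\nu.
\end{equation}

For completeness we also prove the duality with type $B$. The matrix
\[
\Sigma=\Big(\tfrac2{\sqrt p}\sin\tfrac{2\pi ij}p\Big)_{1\le i,j\le r+a}
\]
is orthogonal. For $I\subseteq\{1,\dots,r+a\}$ let $z_I=(e^{2\pi\ii j/p})_{j\in I}$. At these points the alternants $A_y$ are invariant under translating $y$ by multiples of $p$. Hence, for $|I|=r$, the values $\chi^C_\la(z_I)$ multiply with structure constants $L_{\la\mu}^\nu$. Likewise the values $\chi^B_{\la'}(z_{I^c})$ multiply with the structure constants of $\mathsf B_a(p)$.

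Let $U_\la$ be the set of entries of $\la+\rho$, so that $\chi^C_\la(z_I)=\det\Sigma_{U_\la,I}/\det\Sigma_{U_\emptyset,I}$. The complement of $U_\la$ consists of the numbers $\frac p2-(\la'_i+a+\frac12-i)$, $1\le i\le a$. Moreover,
\[
\sin\tfrac{2\pi(p/2-m)j}p=(-1)^{j+1}\sin\tfrac{2\pi mj}p .
\]
Jacobi's theorem on complementary minors now gives
\[
\chi^C_\la(z_I)=(-1)^{|\la|}\chi^B_{\la'}(z_{I^c}).
\]
The matrix $(\det\Sigma_{U_\la,I})_{\la,I}$ is a compound of $\Sigma$, hence invertible. So the two sets of structure constants agree up to the sign $(-1)^{|\la|+|\mu|+|\nu|}$. Together with \eqref{eq:L}, this proves \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:BD}}

In type $B$ we use case (B), and in type $D$ we use case (D). In both, $K=a+n-1$, so $M_a=KQ$. The entries of $\La+\tilde\rho$ are distinct and at most $K$. Hence the first two have sum at most $2K-1$, which says that $\La_1+\La_2\le2a$. Also $\ka_1+\ka_2=\nu_1+\nu_2-1\le a$. Thus Proposition~\ref{prop:fixed} applies.

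In type $B$ we have $\ka+y^0=\nu+\rho$. Lemma~\ref{lem:fact}(2), with $u=\mu+\rho$ and $m=\la+\rho$, gives $T_\La A_{y^0}\doteq\chi_\la A_{\mu+\rho}$. The left-hand side of \eqref{eq:fixed} is therefore a root of unity times $N_{\la\mu}^\nu$. Taking absolute values proves (1).

In type $D$, the vector $\ka+y^0$ is $\nu+\rho$ or $\bar\nu+\rho$. Lemma~\ref{lem:fact}(3), with $u=\la+\rho$ and $m=\mu+\rho$, gives
\[
T_\La A_{y^0}\doteq\chi_\la D_{\mu+\rho}-\chi_{\bar\la}D_{\bar\mu+\rho}.
\]
Since $N_{\bar\la\bar\mu}^{\nu}=N_{\la\mu}^{\bar\nu}$, we obtain $|\cS_a(\La,\ka)|=|N_{\la\mu}^\nu-N_{\la\mu}^{\bar\nu}|$. As $\nu$ is a spin weight, $\nu-\bar\nu\notin Q$. So $N_{\la\mu}^{\bar\nu}=0$ when $\la+\mu-\nu\in Q$, and (2) follows.\qed

\subsection{Proof of Theorem~\ref{thm:res}}

\begin{proof}[Proof of \eqref{eq:res}]
We use case (D) with $a=k+1$, so that $M_a=KQ$ and $\ka+y^0=\alpha+\rho^C$. The numbers $|2g_i|$ are distinct and less than $K$. Hence $\La$ is well defined and has level at most $2a$. Also $\ka_1+\ka_2\le a$. By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:fact}(4),
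\[
b_{\la\alpha}=\eta'\,|\cS_a(\La,\ka)|
\]
for a root of unity $\eta'$. We may assume that $\cS_a(\La,\ka)$ is not empty.

Keep $\La$ and $\ka$ fixed and replace $a$ by a large integer $a'$. Then $\eta'$ does not change, and only $q=0$ contributes to \eqref{eq:fixed}. So the ordinary branching multiplicity of $\chi^C_\alpha$ in $s_\la(z,z^{-1})$ equals $\eta'\,|\cS_{a'}(\La,\ka)|$. This multiplicity is nonnegative, and $\cS_{a'}(\La,\ka)\supseteq\cS_a(\La,\ka)$ is not empty. Thus $\eta'=1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:skew}]
For a symmetric Laurent polynomial $H$ in $2r$ variables, let $\Psi(H)$ be the right-hand side of \eqref{eq:b} with $H$ in place of $s_\la$. We apply $\Psi$, degree by degree in $\vx$, to
\[
H(\xi)=\prod_{i=1}^{2r}\sum_{j\ge0}e_j(\vx)\xi_i^j .
\]
We have $H(z,z^{-1})=\prod_i\sum_df_dz_i^d$. Therefore
\[
\Psi(H)=\sum_{q\in Q}\det_{1\le i,j\le r}(f_{y_i+Kq_i-j}-f_{y_i+Kq_i+j}),
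\]
which is the right-hand side of \eqref{eq:skew}.

On the other hand, $\Psi(H)$ is a linear combination of the values $H(z,z^{-1})$ at points with $z_1^K=\dots=z_r^K=\pm1$ and $A_{\rho^C}(z)\ne0$. At such a point the $2r$ numbers $\xi=(z,z^{-1})$ are distinct and have the same $K$-th power. For $m\in\Z^{2r}$ put $s_{(m)}=\det(\xi_j^{m_i})/\det(\xi_j^{2r-i})$. The dual Cauchy and Jacobi--Trudi identities give
\[
H=\frac1{(2r)!}\sum_{m\in\Z^{2r}}\det_{1\le i,j\le2r}\big(e_{m_i-2r+j}(\vx)\big)\,s_{(m)}.
\]
At our points, $s_{(m)}$ is unchanged by $m\mapsto m+Kq$ with $|q|=0$, and it vanishes if two entries of $m$ are congruent modulo $K$. The remaining $m$ form free orbits of the affine symmetric group. Each such orbit contains exactly one vector $(\la_i+2r-i)_i$ with $\la$ weakly decreasing and $\la_1-\la_{2r}\le k$. Its contribution to $\Psi(H)$ is
\[
\Psi(s_\la)\sum_{q\in\Z^{2r},\ |q|=0}\ \det_{1\le i,j\le2r}\big(e_{\la_i-i+j+Kq_i}(\vx)\big).
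\]
If $\la_{2r}<0$, then each determinant has a zero row: the last row if $q_{2r}\le0$, and otherwise any row with $q_i<0$. If $\la_{2r}\ge0$, then the sum over $q$ is $s_{\la[2r,k]'}(\vx)$ by the cylindric Jacobi--Trudi formula \cite{GK}, \cite[Th.~2.8]{HKKO}. Since $\Psi(s_\la)=b_{\la\alpha}$, this proves \eqref{eq:skew}.
\end{proof}

\section{The remaining cases}\label{sec:open}

In Lemma~\ref{lem:fact}(1)--(3), the two weights merged into $\La$ are told apart by parity. One must have integral, and the other half-integral, shifted coordinates. If the modulus is odd, a reflection of the alcove always brings this about. If it is even, no such reflection exists, and we have not been able to remove the restriction.

\begin{problem}
Find a positive rule for the fusion coefficients of $C_r^{(1)}$, and for triples of tensor weights of $B_r^{(1)}$, and of $D_r^{(1)}$ at even level.
\end{problem}

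The rule is combinatorial, but its proof depends on Theorem~\ref{thm:Tel}.

\begin{problem}
Find a bijective proof of Theorem~\ref{thm:BC}, or of the positive expansion \eqref{eq:skew}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AP} H.~H. Andersen and J.~Paradowski, Fusion categories arising from semisimple Lie algebras, \emph{Comm. Math. Phys.} 169 (1995), 563--588.

\bibitem{AK} A.~Ayyer and N.~Kumari, Factorization of classical characters twisted by roots of unity, \emph{J. Algebra} 609 (2022), 437--483.

\bibitem{BCM} L.~B\'egin, C.~Cummins and P.~Mathieu, Generating-function method for fusion rules, \emph{J. Math. Phys.} 41 (2000), 7640--7674.

\bibitem{BK} A.~Berenstein and A.~N. Kirillov, Domino tableaux, Sch\"utzenberger involution, and the symmetric group action, \emph{Discrete Math.} 225 (2000), 15--24.

\bibitem{BKPT} A.~S. Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, The puzzle conjecture for the cohomology of two-step flag manifolds, \emph{J. Algebraic Combin.} 44 (2016), 973--1007.

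\bibitem{CL} C.~Carr\'e and B.~Leclerc, Splitting the square of a Schur function into its symmetric and antisymmetric parts, \emph{J. Algebraic Combin.} 4 (1995), 201--231.

\bibitem{Dobner} A.~Dobner, A concise proof of cylindric Schur positivity, arXiv:2605.20540.

\bibitem{FF} A.~J. Feingold and S.~Fredenhagen, A new perspective on the Frenkel--Zhu fusion rule theorem, \emph{J. Algebra} 320 (2008), 2079--2100.

\bibitem{FGGK} I.~Fischer, M.~Gangl, \'A.~Guti\'errez and N.~Kumari, Character expansions and affine Jacobi--Trudi identities, arXiv:2610.08500.

\bibitem{FSS} J.~Fuchs, B.~Schellekens and C.~Schweigert, From Dynkin diagram symmetries to fixed point structures, \emph{Comm. Math. Phys.} 180 (1996), 39--97.

\bibitem{FS} J.~Fuchs and C.~Schweigert, The action of outer automorphisms on bundles of chiral blocks, \emph{Comm. Math. Phys.} 206 (1999), 691--736.

\bibitem{GL} H.~Garland and J.~Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, \emph{Invent. Math.} 34 (1976), 37--76.

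\bibitem{GM} G.~Georgiev and O.~Mathieu, Cat\'egorie de fusion pour les groupes de Chevalley, \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992), 659--662.

\bibitem{GK} I.~M. Gessel and C.~Krattenthaler, Cylindric partitions, \emph{Trans. Amer. Math. Soc.} 349 (1997), 429--479.

\bibitem{Hong} J.~Hong, Conformal blocks, Verlinde formula and diagram automorphisms, \emph{Adv. Math.} 354 (2019), 106731.

\bibitem{HKKO} J.~Huh, J.~S. Kim, C.~Krattenthaler and S.~Okada, Bounded Littlewood identities for cylindric Schur functions, arXiv:2301.13117.

\bibitem{Kashiwara} M.~Kashiwara, Global crystal bases of quantum groups, \emph{Duke Math. J.} 69 (1993), 455--485.

\bibitem{Kumar} S.~Kumar, \emph{Conformal Blocks, Generalized Theta Functions and the Verlinde Formula}, Cambridge University Press, 2022.

\bibitem{Lecouvey} C.~Lecouvey, Parabolic Kazhdan--Lusztig polynomials, plethysm and generalized Hall--Littlewood functions for classical types, \emph{European J. Combin.} 30 (2009), 157--191.

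\bibitem{Littelmann} P.~Littelmann, Paths and root operators in representation theory, \emph{Ann. of Math.} 142 (1995), 499--525.

\bibitem{Lusztig} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{LusztigH} G.~Lusztig, \emph{Hecke Algebras with Unequal Parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem{Postnikov} A.~Postnikov, Affine approach to quantum Schubert calculus, \emph{Duke Math. J.} 128 (2005), 473--509.

\bibitem{Rowell} E.~C. Rowell, On a family of non-unitarizable ribbon categories, \emph{Math. Z.} 250 (2005), 745--774.

\bibitem{Stembridge} J.~R. Stembridge, Canonical bases and self-evacuating tableaux, \emph{Duke Math. J.} 82 (1996), 585--606.

\bibitem{Teleman} C.~Teleman, Lie algebra cohomology and the fusion rules, \emph{Comm. Math. Phys.} 173 (1995), 265--311.

\bibitem{Warnaar} S.~O. Warnaar, Affine Jacobi--Trudi identities and $q,t$-Rogers--Ramanujan identities, \emph{SIGMA} 22 (2026), 062.

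\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
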